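\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{cite}

\begin{document}

\title{\Large\bf
Transverse spin asymmetries for {\boldmath $W$}-production \\
at the Jacobian peak to all orders in QCD}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
The four cross sections for $p\,p\to l^{\pm}X$ with one transversely polarized
proton are known only at Born level. The corresponding asymmetries are sizable
only near the Jacobian peak of the $W$-decay, where that approximation fails.
We derive a formula for the peak region which holds at leading power in $1/M_W$,
to all orders in $\alpha_s$, and to all orders in the ratio of the parton
transverse momentum to the $W$-width. It is a single Laplace transform of
transverse momentum dependent parton distributions. From it we obtain, in closed
form, the one-loop correction to the dominant term of the collinear twist-3
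result. At $l_T=M_W/2$ the universal part of this correction exceeds the Born
term. We also prove that, for $l_T\ge M_W/2-\Gamma_W/(4\sqrt3)$, the leading-power
lepton asymmetry has the sign of the boson asymmetry if the latter has no node.
This threshold is optimal and is not raised by a Gaussian detector resolution.
Finally, we correct the Born coefficients for half of the partonic channels.
\end{abstract}

\section{Introduction}
\noindent
A $W$-boson couples to partons of definite flavor and chirality, which makes its
production a selective probe of the spin structure of the
proton~\cite{Bourrely}. For longitudinal polarization the theory is well
developed. The distributions of the decay lepton are known beyond leading
order~\cite{deFlorian,Boughezal} and with transverse momentum
resummation~\cite{Nadolsky,Yang}.

For transverse polarization the main goal is to test the sign reversal of the
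Sivers function $f_{1T}^\perp$~\cite{Sivers,Collins02,Brodsky}. The asymmetries
of the boson itself have been expressed through transverse momentum dependent
parton distributions (TMDs), including their
evolution~\cite{Huang,Bury,Horstmann}. To measure them one has to infer the boson
momentum from the hadronic recoil~\cite{STAR}, and the present data do not settle
the sign~\cite{Portela}.

The process $p\,p\to l^\pm X$ needs no such reconstruction. Kang and Qiu computed
its Sivers asymmetry numerically in a parton model with Gaussian
TMDs~\cite{KangQiu}. Metz and Zhou~\cite{MZ} derived all four observables with one
transversely polarized proton in collinear twist-3 factorization, in terms of the
Efremov-Teryaev-Qiu-Sterman function $T_F$~\cite{ETQS}, the first moment $\tilde g$
of the TMD $g_{1T}$, and $g_T$. Boer, den Dunnen and Kotzinian treated double
transverse polarization, and attributed the size of the lepton asymmetries to the
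small width $\Gamma_W$~\cite{BDK}. All three calculations are of lowest order in
$\alpha_s$. One-loop twist-3 results exist for other Drell-Yan
observables~\cite{NLOtw3} but, as far as we know, not for this one.

The Born asymmetries are concentrated at lepton transverse momenta
$l_T\approx M_W/2$. There the twist expansion proceeds in powers of
$k_T/\Gamma_W$, with $k_T$ a parton transverse momentum, and the loop expansion in
powers of $\alpha_s\ln^2(M_W/\Gamma_W)$. Neither parameter is small. For
unpolarized beams the remedy is known: one combines the resummed hadronic tensor
with the exact decay kinematics and integrates
numerically~\cite{Balazs,Catani}. Ebert, Michel, Stewart and Tackmann gave the
power counting behind this procedure~\cite{Ebert}.

In this Letter we start from the same idea and carry out the neutrino integration
analytically, with transverse spin included. The resulting formula contains the
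dominant term of Ref.~\cite{MZ} as its lowest order in both expansions. We use it
to compute the radiative corrections to that term. We also answer a question
raised in Ref.~\cite{MZ}, namely whether a node in $l_T$, combined with a finite
resolution, can spoil the determination of the sign. Our dynamical input is TMD
factorization with its standard power counting. The results beyond Born level hold
at leading power near the peak; we do not compute the one-loop correction far from
it.

\section{Analytical results}
\noindent
We consider $p(P_a)+p(P_b)\to l^\pm(l)+X$ with $s=(P_a+P_b)^2$, for massless quarks
and at lowest order in the electroweak coupling. As in Ref.~\cite{MZ}, the $z$-axis
points along $\vec P_a$ and the $x$-axis along $\vec l_T$. The first proton has
transverse spin $\vec S_T$, the second has helicity $\lambda_b$, and $\eta$ is the
lepton rapidity. The four cross sections of Ref.~\cite{MZ} are the last four
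coefficients in
\begin{equation} \label{e:decomp}
\sigma\equiv l^0\frac{d^3\sigma}{d^3l}
=\sigma_{UU}+\lambda_b\,\sigma_{UL}
+S_T^y\big(\sigma_{TU}^e+\lambda_b\,\sigma_{TL}^o\big)
+S_T^x\big(\sigma_{TU}^o+\lambda_b\,\sigma_{TL}^e\big)\,,
\end{equation}
and the asymmetries are their ratios to $\sigma_{UU}$. We measure the distance from
the peak by
\begin{equation} \label{e:kappa}
\delta=2l_T-M_W\,,\qquad \gamma=\Gamma_W/2\,,\qquad \kappa=\gamma+i\delta\,.
\end{equation}
The peak region is $|\kappa|\ll M_W$. Note that $|\kappa|$ is never smaller than
the proton mass $M$. The momentum fractions $x_{a,b}=M_We^{\pm\eta}/\sqrt s$ are
kept fixed and away from 1.

Our main result is
\begin{equation} \label{e:master}
\sigma=\frac{\cal N}{\sqrt\pi}\;{\rm Re}\bigg[e^{-i\pi/4}
\int_0^\infty\frac{db_T}{\sqrt{b_T}}\;e^{-\kappa b_T}\,\hat W(b_T)\bigg]\,,
\qquad
{\cal N}=\frac{\pi\alpha_{em}^2}{48\,s\,\Gamma_W\sin^4\vartheta_w}
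\sqrt{\frac{2}{M_W}}\,,
\end{equation}
with
\begin{align} \label{e:What}
\hat W(b_T)={\cal H}\sum_{a,b}|V_{ab}|^2\,
&\Big[\hat f_1^a-iMb_TS_T^y\,\hat f_{1T}^{\perp a}
+iMb_TS_T^x\,h_a\,\hat g_{1T}^a\Big](x_a,b_T)
\nonumber\\
\times\,&\Big[\hat f_1^b+\lambda_bh_b\,\hat g_{1L}^b\Big](x_b,b_T)\,.
\end{align}
Here $\vartheta_w$ is the weak mixing angle, $V_{ab}$ a CKM element, and $h=-1$
($+1$) for a quark (antiquark). The Drell-Yan hard factor ${\cal H}$ and the TMDs
are taken at the scales $\mu^2=\zeta=M_W^2$, and the Sivers function is the one for
Drell-Yan. A hat stands for $\int d^2k_T\,J_0(k_Tb_T)$ acting on $f_1$ and
$g_{1L}$, and for $\int d^2k_T\,k_TJ_1(k_Tb_T)/(M^2b_T)$ acting on $f_{1T}^\perp$
and $g_{1T}$.

Up to logarithms, the corrections to the four transverse spin cross sections are
smaller than their natural size ${\cal N}M|\kappa|^{-3/2}$ by a factor
$|\kappa|/M_W$. For $\sigma_{UU}$ and $\sigma_{UL}$ there is in addition a
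correction of relative order $\alpha_s(|\kappa|/M_W)^{1/2}$ from hard radiation,
which can be restored from the known fixed-order results.

To derive~(\ref{e:master}), let $\nu$ be the neutrino momentum, $\eta+2\xi$ its
rapidity, $q=l+\nu$, and $Q^2=q^2$. Then $d^3\nu/\nu^0=2\,d\xi\,d^2q_T$, and
\begin{equation} \label{e:kin}
Q^2=m_T^2+4\,l_T\nu_T\sinh^2\xi\,,\qquad
m_T^2=(l_T+\nu_T)^2-q_T^2\,,\qquad \nu_T=|\vec q_T-\vec l_T|\,.
\end{equation}
With $D(Q^2)=(Q^2-M_W^2)^2+M_W^2\Gamma_W^2$, TMD factorization~\cite{TMD} gives
\begin{equation} \label{e:tmd}
\sigma=\frac{\alpha_{em}^2\,l_T^2}{6\,s\sin^4\vartheta_w}
\int\frac{d\xi\,d^2q_T}{D(Q^2)}\,
\bigg[\sum_{a,b}e^{\mp2\xi}\,W^{ab}(\vec q_T;Q,\eta+\xi)+Y\bigg]\,.
\end{equation}
The factor $l_T^2e^{\mp2\xi}$ is the Born factor $\hat u^2/\hat s$ or
$\hat t^2/\hat s$. The upper sign applies to $ab=d\bar u,s\bar u,\bar du,\bar su$,
and the lower one to $ab=\bar ud,\bar us,u\bar d,u\bar s$. The normalization agrees
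with Eq.~(40) of Ref.~\cite{BDK}. The function $W^{ab}(\vec q_T;Q,y)$ is
$|V_{ab}|^2{\cal H}$ times the transverse momentum convolution of
\begin{equation} \label{e:dens}
f_1^a-\frac{\varepsilon_T^{ij}k_T^iS_T^j}{M}\,f_{1T}^{\perp a}
+h_a\,\frac{\vec k_T\cdot\vec S_T}{M}\,g_{1T}^a
\qquad{\rm and}\qquad f_1^b+\lambda_bh_b\,g_{1L}^b
\end{equation}
at momentum fractions $Qe^{\pm y}/\sqrt s$, with $\varepsilon_T^{12}=1$. Only these
combinations occur because the $W$ selects one chirality~\cite{Huang}.

The term $Y$ collects the power corrections. Let $n=0,1$ count the powers of
$\vec S_T$. We use the standard power counting~\cite{TMD,Tails}, according to
which, up to logarithms,
\begin{equation} \label{e:count}
|W^{ab}|\lesssim\frac{M^n}{(q_T+M)^{n+2}}\,,\qquad
|Y|\lesssim\frac{M^n}{M_W\,(q_T+M)^{n+1}}\,.
\end{equation}
Derivatives of $W^{ab}$ with respect to $\ln q_T$, $\ln Q$ and $y$ count like
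$W^{ab}$ itself.

First consider $q_T$ larger than a small fixed fraction of $M_W$. In light-cone
coordinates along the lepton direction one has
$d^3\nu/\nu^0=d^2\nu_\perp\,dQ^2/Q^2$, so the resonance integrates to a factor of
order $1/(M_W\Gamma_W)$. By~(\ref{e:count}), this region contributes at most of
order ${\cal N}M^n/M_W^{n+1/2}$.

In the remaining region we change variables to
\begin{equation} \label{e:vars}
k_x=2l_T-m_T\,,\qquad k_y=q_y\,,\qquad v=Q-m_T\,.
\end{equation}
Then $Q-M_W=\delta-k_x+v$ holds exactly, so that no expansion in $q_T$ is made
inside the resonance. From~(\ref{e:kin}) we get $\vec k=\vec q_T+O(q_T^2/M_W)$,
which is the relation between $m_T$, $l_T$ and the recoil familiar from $W$-mass
measurements. We also get $v\simeq M_W\xi^2/2$, so the two branches $\pm\xi$
together have the measure $\sqrt{2/M_W}\,dv/\sqrt v$. Odd powers of $\xi$ cancel
between the branches, and what remains is smooth in $v/M_W$. The propagator
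factorizes as $D=|Q-\mu_W|^2\,|Q+\mu_W|^2$ with
$\mu_W=M_W-i\gamma+O(\gamma^2/M_W)$. The second factor is smooth and close to
$4M_W^2$, and the last term in $\mu_W$ changes $\kappa$ by a relative amount of at
most order $\gamma/M_W$. Taylor's theorem for the smooth factors now gives
\begin{equation} \label{e:expanded}
\sigma={\cal N}\int d^2k\int_0^\infty\frac{dv}{\sqrt v}\,
\frac{\gamma/\pi}{(\delta-k_x+v)^2+\gamma^2}\,
\bigg[W(\vec k)+\frac{\delta}{M_W}W_1+\frac{v}{M_W}W_2+Y'\bigg]\,,
\end{equation}
where $W(\vec k)=\sum_{a,b}W^{ab}(\vec k;M_W,\eta)$. The functions $W_1$ and $W_2$
obey the first bound in~(\ref{e:count}) and have parity $(-1)^n$ under
$\vec k\to-\vec k$, and $W_1$ does not depend on $v$. All corrections of order
$k/M_W$ have been put into $Y'$, which obeys the second bound.

The $v$-integral of the first term defines the line shape
\begin{equation} \label{e:R}
R(z)=\int_0^\infty\frac{dv}{\sqrt v}\,\frac{\gamma/\pi}{(z+v)^2+\gamma^2}
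={\rm Re}\,\frac{e^{-i\pi/4}}{\sqrt{\gamma+iz}}
=\bigg[\frac{\sqrt{z^2+\gamma^2}-z}{2(z^2+\gamma^2)}\bigg]^{1/2} ,
\end{equation}
and this term becomes
\begin{equation} \label{e:conv}
\sigma={\cal N}\int d^2k\;W(\vec k)\,R(\delta-k_x)\,.
\end{equation}
Into~(\ref{e:conv}) we insert
$(\kappa-ik_x)^{-1/2}=\pi^{-1/2}\int_0^\infty db_T\,b_T^{-1/2}e^{-(\kappa-ik_x)b_T}$.
The $\vec k$-integral is then the Fourier transform of $W$ at
$\vec b_T=b_T\hat e_x$. It turns the convolution of the densities~(\ref{e:dens})
into the product~(\ref{e:What}), and we arrive at~(\ref{e:master}).

It remains to bound the other three terms in~(\ref{e:expanded}). We drop logarithms
and the factor ${\cal N}$, and use $0<R(z)\le|\gamma+iz|^{-1/2}$. For $n=1$, the
term $Y'$ contributes at most
\begin{equation} \label{e:bound}
\frac{M}{M_W}\int\frac{dk_x}{|k_x|+M}\,\frac{1}{|\kappa-ik_x|^{1/2}}
\lesssim\frac{M}{M_W\,|\kappa|^{1/2}}\,.
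\end{equation}
The $W_1$-term is $\delta/M_W$ times an integral of the type~(\ref{e:conv}). Since
$W_1$ is odd, only $R(\delta-k_x)-R(\delta+k_x)$ enters. This difference is of
order $|k_x|\,|\kappa|^{-3/2}$ for $|k_x|<|\kappa|/2$, while for larger $|k_x|$ the
$k_y$-integral of $W_1$ falls like $M/k_x^2$. The integral is therefore of order
$M|\kappa|^{-3/2}$. In the $W_2$-term, oddness again leaves only the difference of
the $v$-integral at $z=\delta\mp k_x$. After an integration by parts in $v$, the
$z$-derivative of that integral is at most of order $R(z)/M_W$ times the bound on
$W_2$. Because
$\int_{\delta-|k_x|}^{\delta+|k_x|}dz\,R(z)\lesssim|k_x|\,(|\kappa|+|k_x|)^{-1/2}$,
this term also obeys~(\ref{e:bound}). All corrections for $n=1$ are thus of
relative order $|\kappa|/M_W$.

For $n=0$ we simply take absolute values, using that the $v$-integral with the
extra factor $v$ is at most $|\gamma+iz|^{1/2}$. The region $k\lesssim|\kappa|$
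then gives $|\kappa|^{1/2}/M_W$. The region $k\gg|\kappa|$ gives at most
$M_W^{-1/2}$ and requires a perturbative emission. Comparing with the leading term
$|\kappa|^{-1/2}$ completes the derivation.

Next we extract the radiative corrections to the collinear result. For
$|\kappa|\gg\Lambda_{QCD}$, Eq.~(\ref{e:master}) is governed by small $b_T$. At tree
level $\hat f_1$, $\hat g_{1L}$, $\hat f_{1T}^\perp$ and $\hat g_{1T}$ reduce there
to $f_1$, $g_1$, $\pi T_F(x,x)$ and $\tilde g$, in the conventions of
Ref.~\cite{MZ}. At one loop each of them has the
form~\cite{Gutierrez,STV,Rein}
\begin{equation} \label{e:ope}
\hat F=F-L\,\frac{\partial F}{\partial\ln\mu^2}
+\frac{\alpha_s}{4\pi}\bigg[C_F\Big(-L^2+3L-\frac{\pi^2}{6}\Big)F+C[F]\bigg]\,,
\qquad L=\ln\frac{M_W^2b_T^2\,e^{2\gamma_E}}{4}\,,
\end{equation}
where $F$ is the collinear limit at $\mu=M_W$. In the same scheme
${\cal H}=1+\frac{\alpha_sC_F}{4\pi}\big(\frac{7\pi^2}{3}-16\big)$. With
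$(c\otimes f)(x)=\int_x^1\frac{dz}{z}\,c(z)f(x/z)$, the $b_T$-independent terms are
\begin{align} \label{e:finite}
C[f_1]&=2C_F(1-z)\otimes f_1+2z(1-z)\otimes f_1^g\,,\nonumber\\
C[g_1]&=2C_F(1-z)\otimes g_1+2(1-z)\otimes g_1^g\,,\\
C[T_F]&=-\frac{1}{N_c}\,(1-z)\otimes T_F+C_{3g}\,.\nonumber
\end{align}
The three-gluon term $C_{3g}$ and the term $C[\tilde g]$ are given in Secs.~4.1
and~4.2 of Ref.~\cite{Rein}. They pass through our calculation unchanged.

All the integrals needed in~(\ref{e:master}) follow from Euler's integral,
\begin{equation} \label{e:gen}
\int_0^\infty db_T\,b_T^{\,n-1/2}\,e^{-\kappa b_T}\,e^{\omega L}
=\frac{\Gamma(n+\frac12)}{\kappa^{\,n+1/2}}\,
\exp\bigg[\omega\,\ell_n+\sum_{j\ge2}c_j\frac{\omega^j}{j!}\bigg]\,,
\end{equation}
where $c_j=2^j\psi^{(j-1)}(n+\frac12)$. Using $\psi(\frac12)=-\gamma_E-\ln4$ and
$\psi(\frac32)=\psi(\frac12)+2$, one finds for $n=0,1$
\begin{equation} \label{e:ell}
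\ell_n=2\ln\frac{M_W}{8\kappa}+4n\,,\qquad c_2=2\pi^2-16n\,.
\end{equation}
Hence $L\to\ell_n$ and $L^2\to\ell_n^2+c_2$. The hard factor and the two TMDs
together contain the universal term
$\frac{\alpha_sC_F}{2\pi}(-L^2+3L+\pi^2-8)$. We thus obtain the cross sections at
next-to-leading order:
\begin{align} \label{e:nlo}
\sigma_X={}&{\cal N}\sum_{a,b}|V_{ab}|^2\;{\rm Re}\Bigg\{
\frac{e^{-i\pi/4}}{\sqrt\kappa}\Big(\frac{iM}{2\kappa}\Big)^{n}
\bigg[\Big(1+\frac{\alpha_sC_F}{2\pi}
\big(-\ell_n^2+3\ell_n-\pi^2-8+16n\big)\Big)F^aG^b
\nonumber\\
&\hspace{2.2cm}
-\ell_n\,\frac{\partial(F^aG^b)}{\partial\ln\mu^2}
+\frac{\alpha_s}{4\pi}\Big(C[F^a]\,G^b+F^a\,C[G^b]\Big)\bigg]\Bigg\}_{\mu=M_W} .
\end{align}
The functions $F^a(x_a)$ and $G^b(x_b)$ are
\begin{center}
\begin{tabular}{c|ccccc}
$\sigma_X$ & $\sigma_{UU}$ & $\sigma_{TU}^e$ & $\sigma_{TU}^o$
 & $\sigma_{TL}^o$ & $\sigma_{TL}^e$\\ \hline
$n$ & 0 & 1 & 1 & 1 & 1\\
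$F^a$ & $f_1^a$ & $-\pi T_F^a$ & $h_a\tilde g^a$ & $-\pi T_F^a$ & $h_a\tilde g^a$\\
$G^b$ & $f_1^b$ & $f_1^b$ & $f_1^b$ & $h_bg_1^b$ & $h_bg_1^b$
\end{tabular}
\end{center}
Since $\ell_n$ is complex, the correction changes the shape in $l_T$ as well as the
normalization.

As a check, the Born term of~(\ref{e:nlo}) for $n=1$ is
$-{\cal N}MR'(\delta)\sum|V_{ab}|^2F^aG^b$. The term that dominates in
Ref.~\cite{MZ} has the factor $-2Ml_TK(\hat s)/\hat u$ relative to the unpolarized
integrand, with $K(\hat s)=2M_W^2(\hat s-M_W^2-\Gamma_W^2)/D(\hat s)$. At the peak
$\hat u\simeq-M_W^2/2$ and $K/D\simeq-\frac12M_W\,\partial_\delta D^{-1}$. That
factor therefore acts as $-M\partial_\delta$, and the two expressions agree in sign
and normalization.

Higher orders need no further integration. At two loops Eq.~(\ref{e:gen}) gives
\begin{equation} \label{e:nnlo}
L^3\to\ell_n^3+3c_2\ell_n+c_3\,,\qquad
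L^4\to\ell_n^4+6c_2\ell_n^2+4c_3\ell_n+3c_2^2+c_4\,,
\end{equation}
with $c_3=128n-112\,\zeta(3)$ and $c_4=16\pi^4-1536n$. These substitutions convert
the recent two-loop matching of the Sivers function~\cite{TwoLoop}, together with
the known two-loop ${\cal H}$ and $\hat f_1$, into $\sigma_{TU}^e$ at
next-to-next-to-leading order.

We now turn to the sign of the asymmetries. Take any of the four spin
configurations. The corresponding part of $W(\vec k)$ has the form
$W_U(k)A^W(k)\,k_x/k$, plus a term odd in $k_y$ which drops out
of~(\ref{e:conv}). Here $W_U\ge0$ is the unpolarized distribution and $A^W$ is the
asymmetry of the boson; for $\sigma_{TU}^e$ it is the usual $A_N$. Suppose that
$A^W$ does not change sign as a function of the boson transverse momentum and is
not identically zero. Then the leading-power cross section has three properties.
\begin{enumerate}
\item[(i)] The lepton asymmetry has the sign of $A^W$ for all
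\begin{equation} \label{e:threshold}
l_T\ge\frac{M_W}{2}-\frac{\Gamma_W}{4\sqrt3}\,,
\end{equation}
and no lower threshold works for every such $A^W$.
\item[(ii)] The sign in the range~(\ref{e:threshold}) is preserved when the
$l_T$-spectrum is convoluted with a symmetric unimodal resolution function of any
width.
\item[(iii)] The asymmetry of the yield above a cut on $l_T$ has the sign of $A^W$,
wherever the cut is placed.
\end{enumerate}

For the proof let $A^W\ge0$. The function
$\Sigma(k_x)=\int dk_y\,W_UA^Wk_x/k$ is odd, and non-negative for $k_x>0$.
By~(\ref{e:conv}),
\begin{equation} \label{e:odd}
\sigma_X={\cal N}\int_0^\infty dk_x\,\Sigma(k_x)\,
\big[R(\delta-k_x)-R(\delta+k_x)\big]\,.
\end{equation}
We locate the zeros of the bracket. For $z=-\gamma\sinh\chi$, Eq.~(\ref{e:R}) reads
$R^2=e^\chi/(2\gamma\cosh^2\chi)$. Let the two arguments correspond to
$\chi=\tau\pm\beta$ with $\beta>0$, and put $c=\cosh\beta>1$. The bracket vanishes
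only if $e^\beta\cosh(\tau-\beta)=\cosh(\tau+\beta)$, that is, if
$\tanh\tau=c/(1+c)$. In that case
\begin{equation}
\delta=-\gamma\sinh\tau\cosh\beta=-\frac{\gamma\,c^2}{\sqrt{1+2c}}
<-\frac{\gamma}{\sqrt3}\,.
\end{equation}
So the bracket has no zero in the connected region $k_x>0$,
$\delta\ge-\gamma/\sqrt3$. It is positive at $\delta=0$, and hence in the whole
region. For $\delta<-\gamma/\sqrt3$ one has $R'(\delta)>0$, and a function $\Sigma$
concentrated at small $k_x$ gives the opposite sign. This proves~(i).

A resolution function $\rho$ replaces $\Sigma(k_x)$ by
$\int_0^\infty dk'\,\Sigma(k')[\rho(k_x-k')-\rho(k_x+k')]$. If $\rho$ is even and
does not increase away from the origin, this is again odd and non-negative for
$k_x>0$, which proves~(ii). Finally, integrating the bracket in~(\ref{e:odd}) over
$\delta>\delta_c$ gives $\int_{\delta_c-k_x}^{\delta_c+k_x}dz\,R(z)>0$, which
proves~(iii). By superposition, (iii) extends to any acceptance that rises
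monotonically from zero with $l_T$.

Without any assumption on nodes, one can invert~(\ref{e:master}). For $b_T>0$ the
transform $\int d\delta\,e^{ib_T\delta}\sigma$ equals
${\cal N}\sqrt{\pi/b_T}\,e^{-i\pi/4-\gamma b_T}\,\hat W(b_T)$. In particular,
\begin{equation} \label{e:ratio}
\frac{\int dl_T\,e^{2ib_Tl_T}\,\sigma_{TU}^e}{\int dl_T\,e^{2ib_Tl_T}\,\sigma_{UU}}
=-iMb_T\,
\frac{\sum_{a,b}|V_{ab}|^2\,\hat f_{1T}^{\perp a}(x_a,b_T)\,\hat f_1^b(x_b,b_T)}
     {\sum_{a,b}|V_{ab}|^2\,\hat f_1^a(x_a,b_T)\,\hat f_1^b(x_b,b_T)}\,,
\end{equation}
and likewise for the other three cross sections. The hard factor, the TMD evolution
factor and the width cancel. Equation~(\ref{e:ratio}) is a counterpart of the
Bessel-weighted asymmetries of Ref.~\cite{Bessel} in which only the charged lepton
is measured. In practice the spectra must be multiplied by a smooth window around
the peak, which limits the resolution in $b_T$ to about the inverse width of the
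window.

Away from the peak one needs the complete Born cross section. In Ref.~\cite{MZ} the
channels $\bar ud,\bar us,u\bar d,u\bar s$ are obtained from the other four by the
replacement $\hat u\to\hat t$ in the hard coefficients. This rule does not hold at
twist three. The transverse spin part of the Born cross section is
\begin{align} \label{e:born}
\sigma_T^{\rm Born}={}&-\frac{\alpha_{em}^2}{12\,s\sin^4\vartheta_w}
\sum_{a,b}|V_{ab}|^2\int\frac{dx_a\,dx_b}{x_ax_b}\,\delta(\hat s+\hat t+\hat u)\,
\big(f_1^b+\lambda_bh_bg_1^b\big)
\nonumber\\
&\times\frac{2\,l_T^i\,H^{ab}}{\hat u}
\bigg[\Big(1-x_a\frac{d}{dx_a}+K(\hat s)\Big)\langle q_T^i\rangle
+2\,r^{ab}\,\langle p_T^i\rangle\bigg]\,,
\\[1mm]
\langle q_T^i\rangle={}&M\big(h_aS_T^i\,\tilde g^a
-\pi\,\varepsilon_T^{ij}S_T^j\,T_F^a\big)\,,\qquad
\langle p_T^i\rangle=Mh_aS_T^i\,x_a\,g_T^a\,.\nonumber
\end{align}
Here $x_a$ and $x_b$ are integration variables, $\hat s=x_ax_bs$,
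$\hat t=-2x_aP_a\cdot l$, $\hat u=-2x_bP_b\cdot l$, and
\begin{equation} \label{e:coef}
\big(H^{ab},\,r^{ab}\big)=
\begin{cases}
\big(\hat u^2/D(\hat s),\;1\big) & {\rm for}\;\;ab=d\bar u,\,s\bar u,\,\bar du,\,\bar su\,,\\[1mm]
\big(\hat t^{\,2}/D(\hat s),\;-\hat u/\hat t\,\big)
 & {\rm for}\;\;ab=\bar ud,\,\bar us,\,u\bar d,\,u\bar s\,.
\end{cases}
\end{equation}
The first line is the result of Ref.~\cite{MZ}, where it is written for
$h_a=h_b=-1$. In the second line the prefactor in~(\ref{e:born}) remains $1/\hat u$,
and the $g_T$-term has the opposite sign.

The second line follows from the first. Through twist three, the Born hadronic
tensor contains only $\delta^{(2)}(\vec q_T)$ and its first derivative. The
derivative term is fixed by the first moment of~(\ref{e:dens}). The other term can
then be read off from the result of Ref.~\cite{MZ}, because $f_1^b$ is arbitrary and
$x_b$ determines the neutrino rapidity. Before the neutrino is integrated out, the
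partonic factor is therefore
\begin{equation} \label{e:N}
\frac{N^2}{D(\hat s)}\;\delta\big(\hat s+\hat t+\hat u+2\,\vec l_T\cdot\vec q_T\big)\,,
\qquad N=-2\,\bar k\cdot l\,,\qquad \bar k=x_bP_b+q_T-p_T\,.
\end{equation}
It is to be expanded to first order in the transverse vectors, which are then
replaced by $\langle q_T\rangle$ and $\langle p_T\rangle$. (For $T_F$ this is the
master formula of Ref.~\cite{KoikeTanaka}.) Indeed,
$N=\hat u+2\,\vec l_T\cdot(\vec q_T-\vec p_T)$, an integration by parts turns the
derivative of the delta function into $(x_a/\hat u)\,\partial/\partial x_a$, and
$\hat s\,\partial_{\hat s}D^{-1}=-(2+K)/D$. This reproduces the first line
of~(\ref{e:coef}). The other channels differ by the exchange $l\leftrightarrow\nu$ in
the lepton tensor. It sends $N$ to $-\hat s-N$, which equals
$\hat t+2\,\vec l_T\cdot\vec p_T$ on the support of the delta function. The same
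integration by parts gives the second line.

As a check, the sum of the two $g_T$-terms is proportional to
$l_T(\hat t-\hat u)$. This is the $\sin2\theta$ dependence known for the
longitudinal-transverse asymmetry in photon exchange~\cite{JaffeJi}, whereas the
rule $\hat u\to\hat t$ would give $l_T(\hat t+\hat u)$. The correction does not
affect the leading term at the peak, where $\hat t\simeq\hat u$.

\section{Numerical results}
\noindent
The numbers in this section are direct evaluations of the closed formulas, for
$M_W=80.4\,{\rm GeV}$, $\Gamma_W=2.1\,{\rm GeV}$ and $\alpha_s(M_W)=0.12$. We do not
attempt a prediction based on fitted parton distributions.

At Born level, Eq.~(\ref{e:nlo}) gives the same shape for all four asymmetries,
\begin{equation} \label{e:shape}
A^{\rm Born}=-\bar k\,\frac{R'(\delta)}{R(\delta)}
=\bar k\,\bigg(\frac{1}{2|\kappa|}+\frac{\delta}{|\kappa|^2}\bigg)\,,\qquad
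\bar k=M\,\frac{\sum|V_{ab}|^2F^aG^b}{\sum|V_{ab}|^2f_1^af_1^b}\,,
\end{equation}
where $\bar k$ now denotes a mean transverse momentum. The node lies at the
threshold~(\ref{e:threshold}), $l_T=39.9\,{\rm GeV}$. The maximum lies at
$\delta/|\kappa|=(\sqrt{33}-1)/8$, that is at $l_T=40.6\,{\rm GeV}$, and its height
is $1.76\,|\bar k|/\Gamma_W$. This accounts for the narrow peak near
$41\,{\rm GeV}$ found numerically in Refs.~\cite{KangQiu,MZ}. The value of about
$8\,\%$ quoted in Ref.~\cite{MZ} at $41\,{\rm GeV}$ corresponds to
$|\bar k|\approx0.115\,{\rm GeV}$.

The one-loop correction is large. At $l_T=M_W/2$ one has $\ell_1=8.52$ and
$\ell_0=4.52$. The term proportional to $C_F$ in the first line of~(\ref{e:nlo}),
which does not depend on the parton distributions, is then $-1.24$ times the Born
term for the four spin-dependent cross sections. For $\sigma_{UU}$ it is $-0.63$
times the Born term. Fixed-order results are thus not reliable at the peak, and one
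has to use~(\ref{e:master}) with evolved TMDs.

To see what resummation does, suppose that the spin-dependent part of $\hat W$ is
$i\bar kb_T$ times the unpolarized part, with constant $\bar k$. This is an
approximation. It is exact at Born level and is preserved by the Sudakov factor,
which does not depend on spin. Equation~(\ref{e:master}) then gives
\begin{equation} \label{e:shift}
A=-\frac{\bar k}{2}\,\frac{\partial\ln\sigma_{UU}}{\partial l_T}\,,
\end{equation}
so the spin just displaces the Jacobian edge. Since $\sigma_{UU}$ is a positive
superposition of shifted copies of $R$, radiation can only lower the maximum of
$|A|$. As a solvable model, take $W_U\propto(q_T^2+\Delta^2)^{-3/2}$, whose Fourier
transform is proportional to $e^{-\Delta b_T}$ and whose median $q_T$ is
$\sqrt3\,\Delta$. Its only effect is the replacement $\gamma\to\gamma+\Delta$
in~(\ref{e:shape}). For $\Delta$ between $3$ and $4\,{\rm GeV}$ and the value of
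$\bar k$ above, the maximum drops to between $2.5\,\%$ and $2.0\,\%$ and moves to
$l_T\approx42\,{\rm GeV}$. The peak becomes four to five times wider.

There is also a bound that needs no model. At $l_T=M_W/2$, Eq.~(\ref{e:master})
gives
\begin{equation}
A=\frac{\int d^2q_T\,W_U\,A^W I_1}{\int d^2q_T\,W_U\,I_0}\,,\qquad
I_m=\int_0^\infty\frac{db_T}{\sqrt{b_T}}\,e^{-\gamma b_T}J_m(q_Tb_T)
=\frac{\Gamma(m+\frac12)\,P_{-1/2}^{-m}(\cos\theta)}{(q_T^2+\gamma^2)^{1/4}}\,,
\end{equation}
with $\tan\theta=q_T/\gamma$. In terms of $w=\sin^2(\theta/2)$,
\begin{equation}
\frac{I_1}{I_0}=\frac{\sin\theta}{4}\,
\frac{{}_2F_1(\frac32,\frac32;2;w)}{{}_2F_1(\frac12,\frac12;1;w)}\,.
\end{equation}
Both series have positive coefficients, and the ratio $(2j+1)^2/(j+1)$ of their
$j$-th coefficients increases with $j$. Hence $I_0>0$, and $I_1/I_0$ increases with
$q_T$ towards the limit $4\,\Gamma(\frac34)^2/\Gamma(\frac14)^2=0.457$. At leading
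power it follows that
\begin{equation} \label{e:dilution}
\big|A(l_T=M_W/2)\big|\le0.457\;\max_{q_T}\big|A^W(q_T)\big|\,.
\end{equation}

\section{Summary}
\noindent
We have extended the Born-level description of transverse spin effects in
$p\,p\to l^\pm X$ to all orders in QCD at leading power near the Jacobian peak,
where these effects are largest. The results are the following:
\begin{itemize}
\item Each of the four cross sections is a Laplace transform of TMDs at the complex
scale $\kappa=\Gamma_W/2+i(2l_T-M_W)$, with corrections of relative order
$|\kappa|/M_W$ up to logarithms; see Eq.~(\ref{e:master}). The transform can be
inverted, so the lepton spectrum alone gives access to $f_{1T}^\perp$ and $g_{1T}$
beyond their first moments.
\item The one-loop correction to the dominant twist-3 term is given
by~(\ref{e:nlo}), and higher orders follow from the small-$b_T$ expansion by
substitution. The correction is as large as the Born term. In a simple model,
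radiation reduces a Born asymmetry of $8\,\%$ to a broad maximum of $2$ to
$2.5\,\%$.
\item If the boson asymmetry has no node in $q_T$, the lepton asymmetry has the same
sign in the peak region for $l_T\ge39.9\,{\rm GeV}$, whatever the shape of the
$q_T$-spectrum and for any symmetric unimodal resolution. The test of the Sivers
sign therefore does not require resolving the node in $l_T$.
\item For the channels $\bar ud$, $\bar us$, $u\bar d$ and $u\bar s$, the Born
coefficients are those in the second line of~(\ref{e:coef}).
\end{itemize}
A complete one-loop calculation far from the peak, where hard radiation is not
power suppressed, remains open.

\end{document}
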